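\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[Levi umbilical surfaces and a CR determinant]
{Levi umbilical surfaces and a CR determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Monti and
Morbidelli: a connected Levi umbilical hypersurface of $\C^{n+1}$,
$n\ge2$, with non zero constant Levi curvature lies in a sphere or in
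the boundary of a spherical tube. The differential of the normal is
described by a symmetric matrix of CR functions whose determinant has
constant modulus, and this forces the matrix to be constant. No Codazzi
system and no theorem on hypersurfaces with constant principal
curvatures is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\C^{n+1}$ be a smooth real hypersurface with unit normal
$\nu$, and extend its second fundamental form $h$ and its metric $g$ to
complex bilinear forms. One calls $M$ Levi umbilical, with Levi
curvature $H$, when $h(Z,\bar W)=Hg(Z,\bar W)$ for all holomorphic
tangent vectors $Z,W$. Two examples with constant $H=1/r$ are the
sphere $|z|=r$ and the boundary of the spherical tube,
\begin{equation}\label{tube}
  \Big\{z\in\C^{n+1}:\sum_{j=1}^{n+1}(z_j+\bar z_j)^2=r^2\Big\}.
\end{equation}
Monti and Morbidelli \cite[Theorem 5.1]{MM} proved that, for $n\ge2$,
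every connected Levi umbilical hypersurface with constant $H\ne0$ is a
piece of one of these, up to a complex isometry. We give a new proof of
this result, stated below as Theorem \ref{main}, under the same
hypotheses.

The proof in \cite{MM} constructs a connection adapted to the complex
structure and derives four Codazzi equations for it. From these it
computes the principal curvatures, which turn out to be constants
depending on one free parameter. That parameter is then determined by
Segre's classification \cite{S} of Euclidean hypersurfaces with
constant principal curvatures.

Here we work with the $\C^{n+1}$-valued functions $z$ and $\nu$ and
their differentials. Normalize $H=1$. The hypothesis gives
\[
   d\bar\nu=d\bar z+S\,dz,\qquad S\nu=b\,\bar\nu,
\]
for a complex symmetric matrix $S$ of CR functions and a real function
$b$. Differentiating the second relation once, we find that:
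\begin{itemize}
\item[(a)] $b$ is constant and $|\det S|^2=b^{n+2}$;
\item[(b)] if $b\neq0$, the logarithmic derivative of $\det S$ in the
direction $J\nu$ is $i(n+2)(b-1)$.
\end{itemize}
A CR function of constant modulus on $M$ is constant, so $b=0$ or
$b=1$. In both cases $S$ is constant, and integrating $d\nu$ gives the
equation of the sphere or of the tube. This determinant argument takes
the place of Segre's theorem. The whole proof uses only linear algebra
and the identity $d^2=0$.

There is an older line of work close to \cite{MM}. Once $J\nu$ is known
to be a principal direction, $M$ is a contact hypersurface in the sense
of Okumura, who classified such hypersurfaces in $\C^{n+1}$, $n\ge2$,
in \cite{O}. We refer to Berndt and Suh \cite[Section 2]{BS} for an
account of that theory; it also proceeds from the Codazzi equation, and
it quotes \cite{O} for the final classification. None of these results
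is used below.

Some of our ingredients are not new. Lemma \ref{contact} is standard in
contact geometry, and the same arguments occur in \cite[Section 2]{BS}.
Lemma \ref{cartan} is \'E.~Cartan's lemma. We include their short
proofs. The function $\bar\nu-\bar z$, from which $S$ is obtained, is
suggested by the surfaces $|z|^2+2\re\varphi=1$, with $\varphi$
holomorphic, of \cite[Example 2.3]{MM}: if $H=1$ on such a surface,
this function is the complex gradient of $\varphi$. The related local
representation of $|z|^2$ as the real part of a CR function appears in
Son's work on semi-isometric immersions \cite{So}. What we add is the
use of the CR matrix $S$ and of its determinant to obtain the
classification.

\medskip\noindent\textbf{Notation.} Indices $j,k,l$ run from $1$ to
$n+1$ and are summed when repeated. For $u,v\in\C^{n+1}$ we put
$u\cdot v=u_jv_j$, and $\bar u$ is the componentwise conjugate. The
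complex structure $J$ is multiplication by $i$, and the Euclidean
product $\la\,,\ra$ satisfies
\begin{equation}\label{dot}
   \bar u\cdot v=\la u,v\ra+i\la Ju,v\ra .
\end{equation}
Functions and forms on $M$ are smooth and complex valued unless
otherwise stated, and
$(\alpha\wedge\beta)(X,Y)=\alpha(X)\beta(Y)-\alpha(Y)\beta(X)$.

\section{Levi form and examples}

Let $M\subset\C^{n+1}$ be a connected hypersurface, oriented by $\nu$.
We regard the position $z$ and the normal $\nu$ as maps
$M\to\C^{n+1}$, and real tangent vectors as elements of $\C^{n+1}$.
The second fundamental form is the symmetric form
$h(X,Y)=\la d\nu(X),Y\ra$. Put $T=J\nu$ and $\eta=\la T,\cdot\,\ra$.
By \eqref{dot}, $\bar\nu\cdot dz=i\eta$ on $M$. The horizontal bundle
is
\[
  \D=\ker\eta=\{X\in\C^{n+1}:\bar\nu\cdot X=0\},
\]
and $\C^{n+1}=\D\oplus\C\nu$ at each point.

The holomorphic tangent vectors are the elements
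$Z=\frac12(X-iJX)$ of the complexified tangent bundle, with $X\in\D$.
With this correspondence between $Z$ and $X$,
\begin{equation}\label{values}
\begin{aligned}
  dz(Z)&=X, &\qquad dz(\bar Z)&=0, &\qquad dz(T)&=i\nu,\\
  d\bar z(Z)&=0, & d\bar z(\bar Z)&=\bar X, & d\bar z(T)&=-i\bar\nu .
\end{aligned}
\end{equation}
A function $f$ is \emph{CR} if $\bar Zf=0$ for all such $Z$. Sums and
products of CR functions are CR, and so are quotients with nowhere
vanishing denominator.

Taking imaginary parts in $h(Z,\bar W)=Hg(Z,\bar W)$, we see that Levi
umbilicality is equivalent to
\begin{equation}\label{umb}
   h(JX,Y)-h(X,JY)=2H\la JX,Y\ra,\qquad X,Y\in\D .
\end{equation}
(The real part is the same identity with $JX$ in place of $X$.)

\begin{example}
On the unit sphere $\nu=z$, and on the surface \eqref{tube} with $r=1$
we have $\nu=z+\bar z$. Both satisfy \eqref{umb} with $H=1$. In the
first case $d\bar\nu-d\bar z=0$, and in the second
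$d\bar\nu-d\bar z=dz$.
\end{example}

Suppose now that \eqref{umb} holds with $H=1$. We have
$i\,d\eta=d\bar\nu_j\wedge dz_j$. By \eqref{dot} and the symmetry of
$h$, for $X,Y\in\D$,
\[
  (d\bar\nu_j\wedge dz_j)(X,Y)
   =i\big(h(JX,Y)-h(X,JY)\big)
   =2i\la JX,Y\ra
   =(d\bar z_j\wedge dz_j)(X,Y).
\]
Therefore
\begin{equation}\label{deta}
   d\eta(X,Y)=2\la JX,Y\ra,\qquad X,Y\in\D,
\end{equation}
and the closed $2$-form
\begin{equation}\label{Omega}
   \Omega=d(\bar\nu_j-\bar z_j)\wedge dz_j
\end{equation}
vanishes on $\D\times\D$.

\begin{lemma}\label{contact}
Assume that $M$ is connected and that \eqref{deta} holds.
\begin{itemize}
\item[i)] If $f$ and $\bar f$ are both CR, then $f$ is constant.
\item[ii)] If $n\ge2$, a closed $2$-form $\Omega$ which vanishes on
$\D\times\D$ is zero.
\end{itemize}
\end{lemma}

\begin{proof}
i) The form $df$ vanishes on $\D$, so $df=\lambda\eta$ for a function
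$\lambda$. Restricting $0=d\lambda\wedge\eta+\lambda\,d\eta$ to $\D$
gives $\lambda=0$.

ii) We have $\Omega=\eta\wedge\beta$ with $\beta=\Omega(T,\cdot\,)$, so
$d\eta\wedge\beta=\eta\wedge d\beta$ vanishes on triples of horizontal
vectors. Given $Y\in\D$, choose a unit vector $X\in\D$ orthogonal to
$Y$ and $JY$; this is possible because $n\ge2$. Then
$0=(d\eta\wedge\beta)(X,JX,Y)=2\beta(Y)$. Hence $\Omega=0$.
\end{proof}

\section{The structure equations}

\begin{lemma}\label{cartan}
If $1$-forms $\theta_1,\dots,\theta_{n+1}$ on $M$ satisfy
$\theta_j\wedge dz_j=0$, then $\theta_j=A_{jk}\,dz_k$ for a unique
smooth matrix function $A$, and $A$ is symmetric.
\end{lemma}

\begin{proof}
The forms $dz_j$ are linearly independent over $\C$ at each point of
$M$, because a complex linear functional that vanishes on a real
hyperplane is zero. Complete them locally to a complex coframe and
expand the $\theta_j$ in it. The equation $\theta_j\wedge dz_j=0$ says
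that the coefficients of the added forms vanish and that
$A_{jk}=A_{kj}$. By uniqueness, the local matrices patch together.
\end{proof}

\begin{proposition}\label{structure}
Let $M\subset\C^{n+1}$, $n\ge2$, be connected and Levi umbilical with
$H=1$. There are a symmetric matrix $S$ of CR functions and a real
function $b$ on $M$ such that
\begin{equation}\label{S}
   d\bar\nu=d\bar z+S\,dz,\qquad S\nu=b\,\bar\nu .
\end{equation}
Moreover, if $P=-i\,TS$, where $TS$ is the entrywise derivative of $S$
along $T$, then
\begin{equation}\label{key}
   \big(P-(b-1)S\big)\,dz+\big(S\bar S-bI\big)\,d\bar z=\bar\nu\,db .
\end{equation}
\end{proposition}

\begin{proof}
The form \eqref{Omega} is zero by Lemma \ref{contact} ii). Lemma
\ref{cartan} then gives the first equation in \eqref{S}, with $S$
symmetric. Since $|\nu|=1$ and $\re(\nu\cdot d\bar z)=0$,
\[
   0=\re(\nu\cdot d\bar\nu)=\re(S\nu\cdot dz)
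    =\la\,\overline{S\nu},dz\ra .
\]
Thus $\overline{S\nu}$ is a real multiple of $\nu$, which is the second
equation in \eqref{S}.

The exterior derivative of the first equation is
$dS_{jk}\wedge dz_k=0$ for each $j$. By Lemma \ref{cartan} again,
\[
   dS_{jk}=C_{jkl}\,dz_l,\qquad C_{jkl}=C_{jlk}.
\]
By \eqref{values}, the entries of $S$ are CR and
$P_{jk}=C_{jkl}\nu_l$. The symmetry of $C$ therefore gives
$(dS)\nu=P\,dz$. Differentiating $S\nu=b\bar\nu$, and using the first
equation in \eqref{S} together with its conjugate, we obtain
\[
   P\,dz+S\,(dz+\bar S\,d\bar z)=\bar\nu\,db+b\,(d\bar z+S\,dz).
\]
This is \eqref{key}.
\end{proof}

\section{Classification}

\begin{theorem}[Monti--Morbidelli]\label{main}
Let $M\subset\C^{n+1}$, $n\ge2$, be a connected Levi umbilical
hypersurface with constant Levi curvature $H\neq0$, and let $r=1/|H|$.
Then, after a unitary transformation and a translation, $M$ is
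contained in the sphere $|z|=r$ or in the surface \eqref{tube}.
\end{theorem}

\begin{proof}
Reversing $\nu$ if necessary and dilating, we may assume $H=1$. Let
$S$, $b$, $P$ be as in Proposition \ref{structure}. We evaluate
\eqref{key} on the vectors $\bar Z$, $Z$ and $T$ of \eqref{values}.

\smallskip\noindent\emph{Step 1. The function $b$ is constant, and}
\begin{equation}\label{SS}
   S\bar S\,\bar X=b\,\bar X\quad(X\in\D),\qquad
   S\bar S\,\bar\nu=b^2\,\bar\nu .
\end{equation}

The second identity follows from $S\nu=b\bar\nu$ and its conjugate
$\bar S\bar\nu=b\nu$. On $\bar Z$, equation \eqref{key} reads
\[
    (S\bar S-bI)\bar X=(\bar Zb)\,\bar\nu .
\]
Take the dot product with $\nu$. We have $\nu\cdot\bar X=0$ and, by the
symmetry of $S$,
$\nu\cdot S\bar S\bar X=(\bar SS\nu)\cdot\bar X=b^2\,\nu\cdot\bar X=0$.
Hence $\bar Zb=0$, and the first identity in \eqref{SS} follows. Being
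real and CR, $b$ is constant by Lemma \ref{contact} i).

\smallskip\noindent\emph{Step 2. Either $b=0$ or $b=1$.}

Suppose $b\ne0$. By \eqref{SS}, $|\det S|^2=b^{n+2}$. So $S$ is
invertible, and both $\det S$ and its conjugate $b^{n+2}/\det S$ are
CR. By Lemma \ref{contact} i), $\det S$ is constant.

On $Z$ and on $T$, equation \eqref{key} with $db=0$ gives
\[
   PX=(b-1)SX,\qquad
   P\nu=(b-1)S\nu+(b^2-b)\bar\nu=2(b-1)S\nu .
\]
Thus $S^{-1}P$ acts as $b-1$ on $\D$, which has complex dimension $n$,
and as $2(b-1)$ on $\C\nu$. Consequently
\[
   0=\frac{T(\det S)}{\det S}=\tr(S^{-1}\,TS)=i\tr(S^{-1}P)
    =i(n+2)(b-1),
\]
and $b=1$.

\smallskip\noindent\emph{Step 3. Integration.}

Note that $\bar S$ is the adjoint of $S$. If $b=0$, then $S\bar S=0$ by
\eqref{SS}, so $S=0$. Hence $d\nu=dz$, that is, $\nu=z-c$ for a
constant $c$. Then $M$ lies in the sphere $|z-c|=1$.

If $b=1$, then $S\bar S=I$ by \eqref{SS}. The entries of $S$ and of
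$\bar S=S^{-1}$ are all CR, so $S$ is constant by Lemma
\ref{contact} i). The map $\sigma(v)=\bar S\bar v$ is an isometric
involution of $\C^{n+1}$ which anticommutes with $J$. Its eigenspaces
are therefore a real subspace $V$, on which $\sigma=1$, and
$JV=V^\perp$. An orthonormal basis of $V$ is a unitary basis of
$\C^{n+1}$, and in the corresponding coordinates $\sigma(v)=\bar v$.
The conjugates of equations \eqref{S} are $d\nu=dz+\sigma(dz)$ and
$\sigma(\nu)=\nu$. In the new coordinates they give
$\nu=z+\bar z-c$ with a constant $c\in\R^{n+1}$. After a translation
$c=0$, and $|\nu|=1$ is the equation of \eqref{tube} with $r=1$.
\end{proof}

\begin{remark}
Evaluating \eqref{S} on $T$ gives $d\nu(T)=(1-b)T$, so that
$b=1-h(T,T)$. Step 2 is thus the alternative $h(T,T)\in\{H,0\}$, which
in \cite{MM} is deduced from Segre's theorem.
\end{remark}

\begin{remark}
The assumption $n\ge2$ was used only to prove $\Omega=0$. For any $n$,
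\eqref{dot} gives $\Omega(T,Y)=-i\,h(T,JY)$ for $Y\in\D$. Hence the
same proof applies to connected hypersurfaces of $\C^2$ with non zero
constant Levi curvature for which $T$ is everywhere a principal
direction.
\end{remark}

\end{document}
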